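\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Theo}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem*{Ques}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\DD}{\mathbb{D}}

\begin{document}

\title{Localizing $\mathrm{Ext}$ at Arbitrary Ore Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an Auslander-Gorenstein ring, $X$ an Ore set and $I$ an ideal. We prove that $\Ext^i_R(R/I,M)\otimes_R R_X\cong \Ext^i_{R_X}(R_X/I_X,M_X)$ for every module $M$, provided that one of the two sides is finitely generated when $M=R$. This applies to every Ore set in a weakly bifinite ring and to every localizable clique in a grade-symmetric ring. It strengthens a theorem of Vyas and answers a question from the same paper. At cliques we also treat rings which are not Gorenstein, including all factor rings of enveloping algebras. Examples show that neither the finiteness hypothesis nor the Auslander condition can be removed from the first result.
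\end{abstract}

\maketitle

When $R$ is commutative and noetherian, the functors $\Ext^i_R(N,-)$ commute with localization for every finitely generated module $N$. Over a noncommutative noetherian ring, one first needs a module structure on $\Ext$. If $I$ is an ideal and $M$ is a right module, left multiplication on $R/I$ supplies one, and every Ore set $X$ then gives a natural map
$$\theta^i_M:\Ext^i_R(R/I,M)\otimes_R R_X\longrightarrow \Ext^i_{R_X}(R_X/I_X,M_X).$$
We say that \textit{$\Ext$ localizes at $(I,X)$} if $\theta^i_M$ is bijective for all $i$ and all $M$. One cannot simply localize an injective resolution of $M$: Goodearl and Jordan showed that localization need preserve neither injectivity \cite{GJ} nor essential extensions \cite{GJ2}.

Brown considered the problem for bimodules over fully bounded noetherian rings \cite[Lemma 3.2]{KB}. Vyas \cite{V} settled it for prime ideals and arbitrary modules over those rings, and showed that the answer is negative in general. Beyond the fully bounded case, the main theorem of \cite{V} is, as far as we know, the best result available. It gives the isomorphism when $I$ is a prime with a localizable clique, $X$ is the Ore set of that clique, $M$ has finite flat dimension, and $R$ is one of the following:
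\begin{itemize}
\item[a.)] a grade-symmetric, weakly bifinite Auslander-Gorenstein ring with the second layer condition;
\item[b.)] a filtered algebra whose associated graded ring is connected, noetherian, commutative and AS-Gorenstein;
\item[c.)] a complete local Auslander-Gorenstein algebra with finite dimensional residue ring.
\end{itemize}

After the preliminaries of \S 1, we prove our main result in \S 2. It places no restriction on the Ore set or on the module, the ideal need not be prime, and neither grade-symmetry nor the second layer condition appears. The following is Theorem \ref{main}.

\begin{Theo}
Let $R$ be an Auslander-Gorenstein ring, $X$ an Ore set and $I$ an ideal. Suppose that, for each $i$, at least one of the right $R_X$-modules
$$\Ext^i_R(R/I,R)\otimes_R R_X\qquad\text{and}\qquad \Ext^i_{R_X}(R_X/I_X,R_X)$$
is finitely generated. Then $\Ext$ localizes at $(I,X)$.
\end{Theo}

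Each of the two alternatives has its own application (Corollaries \ref{corbif} and \ref{corclique}).

\begin{Cor}
Let $R$ be an Auslander-Gorenstein ring.
\begin{itemize}
\item[i.)] If $R$ is weakly bifinite, then $\Ext$ localizes at $(I,X)$ for every ideal $I$ and every Ore set $X$. This includes all the rings in a.), b.) and c.).
\item[ii.)] Let $C$ be a localizable clique with Ore set $X$. If $R$ is grade-symmetric, or if $C$ has one element, then $\Ext$ localizes at $(P,X)$ for every $P\in C$.
\end{itemize}
\end{Cor}

Part ii.) shows that the hypothesis ``localizably correct'' in \cite[Theorem 4.3]{V} holds for every prime in a localizable clique. This answers the question posed in \cite[\S 4]{V}.

The argument in \cite{V}, following Brown and Levasseur \cite{BL}, identifies the left annihilator of the first non-zero $\Ext^i_R(R/P,R)$. We need only a lower bound on the grade of such an annihilator, which the Auslander condition provides. We then compare $\Ext$ computed on the left with $\Ext$ computed on the right, one degree at a time. A comparison of this kind was used by Van den Bergh for local cohomology \cite[\S 4]{VdB}.

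In \S 3 we show that, at cliques, the Auslander condition can be dropped, and often the Gorenstein condition too. Theorem \ref{bif} and Corollary \ref{filt} give the following.

\begin{Theo}
Let $R$ be a noetherian ring, and let $P$ lie in a localizable clique with Ore set $X$.
\begin{itemize}
\item[i.)] If $R$ is weakly bifinite, then $\theta^i_M$ is bijective for all $M$ of finite flat dimension. If $R$ is also Gorenstein, then $\Ext$ localizes at $(P,X)$.
\item[ii.)] If $R$ is a filtered algebra over a field whose associated graded ring is connected, noetherian and commutative, then $\Ext$ localizes at $(P,X)$.
\end{itemize}
\end{Theo}

In \S 4 we deduce that Bass numbers are preserved by localization, and we extend results of \cite[\S 5]{V} on minimal injective resolutions to modules of infinite injective dimension.

In \S 5 we show that the first theorem is false if either the finiteness hypothesis or the Auslander condition is removed. The first failure occurs over a grade-symmetric hereditary domain, and the second over a ring of global dimension at most two. One natural statement remains undecided: we do not know whether $\Ext$ localizes at every localizable clique of an Auslander-Gorenstein ring which is neither grade-symmetric nor weakly bifinite. For such rings we prove this only for the primes of maximal grade in the clique.

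Throughout, noetherian rings are noetherian on both sides, and Ore sets are Ore on both sides. Modules are right modules unless we say otherwise, and $\Ext_{R^{\op}}$ denotes $\Ext$ of left modules. Our references for ring theory are \cite{GW} and \cite{MR}, and for dualizing complexes \cite{YZ1} and \cite{YZ2}.

\section{Preliminaries and Notation}

In this section $R$ is a noetherian ring, $X$ is an Ore set and $I$ is an ideal. We write $M_X=M\otimes_R R_X$. For any ideal $J$, the set $J_X=JR_X=R_XJ$ is an ideal of $R_X$ (see \cite[Chapter 10]{GW}), so that $R/J\otimes_R R_X\cong R_X/J_X\cong R_X\otimes_R R/J$.

\subsection*{Homological Conditions and Cliques}

The \textit{grade} of a finitely generated module $M$ is $j(M)=\inf\{i\mid \Ext^i_R(M,R)\neq 0\}$, and likewise for left modules. The \textit{Auslander condition} asks that every submodule of $\Ext^n_R(M,R)$ have grade at least $n$, for all $n$ and all finitely generated $M$, and that the same hold on the other side. By the long exact sequence, every subquotient of $\Ext^n_R(M,R)$ then has grade at least $n$.

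We call $R$ \textit{Gorenstein} if it has finite injective dimension on both sides; one side does not suffice \cite{Sh}. It is \textit{Auslander-Gorenstein} if it also satisfies the Auslander condition. Such a ring is \textit{grade-symmetric} if the left and right grades agree on bimodules which are finitely generated on both sides. A noetherian ring is \textit{weakly bifinite} if $\Ext^i_R(R/J,R)$ and $\Ext^i_{R^{\op}}(R/J,R)$ are finitely generated on both sides for all $i$ and all ideals $J$. This is equivalent to the definition by bimodule subquotients in \cite[Definition 1.3]{YZ2}.

As in \cite[Definition 1.1]{V}, a clique $C$ is \textit{localizable} if the elements regular modulo every $P\in C$ form an Ore set $X$, the rings $R_X/P_X$ with $P\in C$ are simple artinian, and these $P_X$ are the only left or right primitive ideals of $R_X$. It is \textit{classically localizable} if, moreover, the injective hull of each simple $R_X$-module is the union of its socle series.

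\subsection*{Local Modules}

Call a left module \textit{local} if every element of $X$ acts bijectively on it, that is, if it is a left $R_X$-module. A bimodule is \textit{left local} if it is local as a left module. Extensions of local modules are local. We shall twice use the following standard fact.

\begin{quote}
$(*)$ If $\phi$ is an automorphism of a noetherian module and $W$ is a submodule with $\phi(W)\subseteq W$, then $\phi(W)=W$.
\end{quote}
Indeed, the chain $W\subseteq\phi^{-1}(W)\subseteq\phi^{-2}(W)\subseteq\cdots$ stabilizes.

\begin{lemma}\label{local}
Let $V$ be a local left module.
\begin{itemize}
\item[a.)] If $T$ is an $X$-torsion left module, then $\Ext^p_{R^{\op}}(T,V)=0$ for all $p$.
\end{itemize}
Suppose further that $V$ is an $(R,R_X)$-bimodule, finitely generated on the right.
\begin{itemize}
\item[b.)] For every ideal $J$, the bimodule $\Ext^p_{R^{\op}}(R/J,V)$ is left local and finitely generated on the right.
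\item[c.)] Every $(R,R_X)$-bimodule subquotient of $V$ is left local.
\end{itemize}
\end{lemma}
\begin{proof}
By flatness, $\Ext^p_{R^{\op}}(T,V)\cong\Ext^p_{R_X^{\op}}(R_X\otimes_R T,V)$ for every left module $T$. This proves a.). It also proves the first claim in b.), because $X$ acts bijectively on the right of $R_X/J_X$. A resolution of $R/J$ by finitely generated free left modules exhibits the right module in b.) as a subquotient of some $V^m$, which gives the second claim. For c.), apply $(*)$ to left multiplication by $x\in X$. It shows that every sub-bimodule is left local, and hence so is every subquotient.
\end{proof}

\subsection*{The Comparison Map}

If $V$ is a right $R_X$-module, then $\Ext^i_R(R/I,V)\cong\Ext^i_{R_X}(R_X/I_X,V)$ is a right $R_X$-module. Hence the map $M\to M_X$ induces $\theta^i_M$. The maps $\theta^i$ commute with connecting homomorphisms. They are natural in $M$, and so they are bimodule maps when $M$ is a bimodule. Put
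$$N^i=\Ext^i_R(R/I,R),\qquad H^i=N^i\otimes_R R_X.$$
The bimodule $N^i$ is finitely generated on the left. By \cite[Proposition 1.6]{BL},
$$\Ext^i_{R_X}(R_X/I_X,R_X)\cong R_X\otimes_R N^i\cong R_X\otimes_R H^i,$$
and $\theta^i_R$ is the localization map $H^i\to R_X\otimes_R H^i$. Thus $\theta^i_R$ is bijective exactly when $H^i$ is left local. In the terminology of \cite{YZ3}, this says that $N^i$ is evenly localizable.

\begin{lemma}\label{criterion}
\leavevmode
\begin{itemize}
\item[a.)] Suppose that every $H^i$ is left local. Then $\theta^i_M$ is bijective for all $i$ and all $M$ of finite flat dimension. If $R$ is Gorenstein, then $\Ext$ localizes at $(I,X)$.
\item[b.)] Suppose that $\Ext^i_R(R/I,T)\otimes_R R_X=0$ for all $i$ and all finitely generated $X$-torsion modules $T$. Then $\Ext$ localizes at $(I,X)$.
\end{itemize}
\end{lemma}
\begin{proof}
The source and the target of $\theta^i$ commute with direct limits.

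a.) A flat module is a direct limit of finitely generated free modules, so all the $\theta^i$ are bijective on flat modules. The five lemma and induction extend this to modules of finite flat dimension.

If $R$ is Gorenstein, injective modules have finite flat dimension (see \cite[Proposition 1.5]{V}), so all the $\theta^i$ are bijective on them. Assume that $\theta^{i-1}$ is bijective on all modules, which is trivial for $i=0$. Choose an exact sequence $0\to M\to E\to M'\to 0$ with $E$ injective, and consider the five consecutive maps
$$\theta^{i-1}_E,\quad \theta^{i-1}_{M'},\quad \theta^i_M,\quad \theta^i_E,\quad \theta^i_{M'}$$
between the long exact sequences. The first four show that $\theta^i_M$ is injective. Since $M$ was arbitrary, $\theta^i_{M'}$ is injective too, and the five lemma shows that $\theta^i_M$ is bijective.

b.) The vanishing extends to all $X$-torsion modules, and so to the kernel and cokernel of $M\to M_X$. Hence this map induces an isomorphism on $\Ext^i_R(R/I,-)\otimes_R R_X$.
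\end{proof}

\subsection*{Two Spectral Sequences}

The next lemma avoids derived categories of bimodules, so it needs no base field.

\begin{lemma}\label{ss}
Let $Z$ be a bounded complex of $(R,R)$-bimodules, and let $Y$ be a bounded complex of left modules with finitely generated cohomology. There are two convergent spectral sequences of right $R_X$-modules with a common abutment:
\begin{align*}
{}'E_2^{p,q}&=\Ext^p_{R^{\op}}\bigl(Y,\Ext^q_R(R/I,Z)\otimes_R R_X\bigr)\ \Rightarrow\ \cH^{p+q},\\
{}''E_2^{p,q}&=\Ext^p_R\bigl(R/I,\Ext^q_{R^{\op}}(Y,Z)\bigr)\otimes_R R_X\ \Rightarrow\ \cH^{p+q}.
\end{align*}
If $Y=R/J$ for an ideal $J$, they are spectral sequences of $(R,R_X)$-bimodules.
\end{lemma}
\begin{proof}
Take bounded above resolutions $F\to Y$ and $G\to R/I$ by finitely generated projective left and right modules, respectively. Filter the complex
$$\Hom_{R^{\op}}(F,\Hom_R(G,Z))\cong\Hom_R(G,\Hom_{R^{\op}}(F,Z))$$
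by the degree in $F$, and by the degree in $G$. Both filtrations are finite in each total degree, and they give the two spectral sequences for $X=\{1\}$.

Left multiplication on $R/I$ by an element of $R$ lifts to $G$, uniquely up to homotopy. The lifts preserve both filtrations, and homotopic lifts agree on the $E_2$ pages and on the abutment. This defines the right action of $R$. When $Y=R/J$, lifting right multiplications to $F$ defines a commuting left action. Finally, apply the exact functor $-\otimes_R R_X$. It commutes with $\Ext^p_{R^{\op}}(Y,-)$, since the terms of $F$ are finitely generated.
\end{proof}

\section{Localizing $\Ext^i_R(R/I,M)$ over Auslander-Gorenstein Rings}

\begin{theorem}\label{main}
Let $R$ be an Auslander-Gorenstein ring, $X$ an Ore set and $I$ an ideal. Suppose that, for each $i$, at least one of $\Ext^i_R(R/I,R)\otimes_R R_X$ and $\Ext^i_{R_X}(R_X/I_X,R_X)$ is finitely generated as a right $R_X$-module. Then $\Ext$ localizes at $(I,X)$.
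\end{theorem}
\begin{proof}
By Lemma \ref{criterion}, it suffices to prove that every $H^n$ is left local. We use induction on $n$, so assume that $H^q$ is left local for all $q<n$. For these $q$ the two modules in the hypothesis coincide, and so $H^q$ is finitely generated on the right.

Any finite subset of $H^n$ lies in the image of a map of left modules $N^n\to H^n$, $v\mapsto v\otimes x^{-1}$, for a suitable $x\in X$. Hence a finitely generated left submodule $T$ of $(H^n)^m$ is a subquotient of $(N^n)^m=\Ext^n_R((R/I)^m,R)$. The Auslander condition gives $j(T)\geq n$.

For any such $T$, apply Lemma \ref{ss} with $Y=T$ and $Z=R$. Then ${}''E_2^{p,q}=0$ for $q<n$, and therefore
\begin{equation}\label{key}
\cH^n\cong\Hom_R\bigl(R/I,\Ext^n_{R^{\op}}(T,R)\bigr)\otimes_R R_X\ \subseteq\ \Ext^n_{R^{\op}}(T,R_X).
\end{equation}
Here we identify $\Hom_R(R/I,W)$ with the submodule of $W$ annihilated by $I$, and $\Ext^n_{R^{\op}}(T,R)\otimes_R R_X$ with $\Ext^n_{R^{\op}}(T,R_X)$. The other spectral sequence has ${}'E_2^{p,q}=\Ext^p_{R^{\op}}(T,H^q)$.

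\smallskip
\textit{Step 1: $H^n$ is $X$-torsionfree on the left.}
Let $T$ be a finitely generated $X$-torsion left submodule of $H^n$. By Lemma \ref{local}a.), ${}'E_2^{p,q}=0$ for $q<n$, so $\cH^n\cong\Hom_{R^{\op}}(T,H^n)$. By the same lemma, the right hand side of \eqref{key} vanishes. Thus the inclusion of $T$ in $H^n$ is zero, and $T=0$.

\smallskip
\textit{Step 2: the case where $\Ext^n_{R_X}(R_X/I_X,R_X)$ is finitely generated on the right.}
By Step 1, $\theta^n_R$ embeds $H^n$ in this left local bimodule. Lemma \ref{local}c.) shows that $H^n$ is left local.

\smallskip
\textit{Step 3: the case where $H^n$ is finitely generated on the right.}
Let $h_1,\dots,h_m$ be generators, and let $J$ be the left annihilator of $H^n$. The map $r\mapsto(rh_1,\dots,rh_m)$ embeds $R/J$ in $(H^n)^m$, so we may take $T=R/J$. The spectral sequences and the inclusion \eqref{key} now respect the bimodule structures. By Lemma \ref{local}b.) and c.), applied to $V=R_X$, the bimodule $\cH^n$ is left local and finitely generated on the right. Hence its quotient ${}'E_\infty^{0,n}$ is left local.

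We have ${}'E_2^{0,n}=\Hom_{R^{\op}}(R/J,H^n)=H^n$, and there is a chain of sub-bimodules
$$H^n={}'E_2^{0,n}\supseteq{}'E_3^{0,n}\supseteq\cdots\supseteq{}'E_{n+2}^{0,n}={}'E_\infty^{0,n}.$$
For $r\geq 2$, the differential identifies ${}'E_r^{0,n}/{}'E_{r+1}^{0,n}$ with a subquotient of
$${}'E_2^{r,n-r+1}=\Ext^r_{R^{\op}}(R/J,H^{n-r+1}).$$
Since $H^{n-r+1}$ is left local and finitely generated on the right, Lemma \ref{local}b.) and c.) show that this subquotient is left local. So $H^n$ is an iterated extension of left local bimodules, and it is left local.
\end{proof}

\begin{remark}
Step 1 uses no finiteness hypothesis. Thus, over any Auslander-Gorenstein ring, $\Ext$ localizes at $(I,X)$ if and only if every $\theta^i_R$ is surjective. Finite injective dimension enters only through Lemma \ref{criterion}. If $R$ merely satisfies the Auslander condition, the theorem still holds for modules of finite flat dimension.
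\end{remark}

The first alternative in the theorem immediately gives the following.

\begin{corollary}\label{corbif}
Let $R$ be a weakly bifinite Auslander-Gorenstein ring. Then $\Ext$ localizes at $(I,X)$ for every ideal $I$ and every Ore set $X$.
\end{corollary}

The algebras in b.) and c.) of the introduction are Auslander-Gorenstein, and a shifted twist of $R$ by an automorphism is a weakly bifinite dualizing complex; see \cite[\S 3]{V}, \cite[Lemma 2.1]{YZ2} and \cite[Theorem 0.1]{CWZ}. Twisting does not affect finite generation, so the corollary applies to them. In particular, it applies to every Ore set in the enveloping algebra of a finite dimensional Lie algebra.

We next use the second alternative.

\begin{corollary}\label{corclique}
Let $R$ be an Auslander-Gorenstein ring, and let $C$ be a localizable clique with Ore set $X$. Let $P\in C$ be such that $j(R/P)\geq j(R/Q)$ for all $Q\in C$, the grades being taken on the right. Then $\Ext$ localizes at $(P,X)$. The condition holds for every $P\in C$ if $R$ is grade-symmetric, or if $C$ has one element.
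\end{corollary}
\begin{proof}
Put $A=R_X$. We use three facts recorded in the proof of \cite[Proposition 1.10]{V}. First, $A$ is Auslander-Gorenstein, and its injective dimension $d$ is the grade of some simple right module. Second, the grade of $A/Q_X$ over $A$ equals $j(R/Q)$ for every $Q\in C$. Third, if $R$ is grade-symmetric, then $j(R/Q)$ is constant on $C$. Only the third fact uses grade-symmetry, and it gives the last assertion.

It follows that $A/P_X$ has grade $d$. So $\Ext^i_A(A/P_X,A)=0$ for $i\neq d$, and the left module $L=\Ext^d_A(A/P_X,A)$ has grade $d$. Finitely generated modules of grade $d$ have finite length (see \cite[\S 1]{V}). Let $J$ be the left annihilator of $L$. Every primitive factor ring of $A$ is artinian, so $A/J$ is artinian. It therefore embeds in a finite direct sum of copies of $L$, and has grade at least $d$ as a left module.

Apply Lemma \ref{ss} to the ring $A$, the ideal $P_X$ and the trivial Ore set, with $Y=A/J$ and $Z=A$. In degree $d$ we obtain isomorphisms of right modules
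$$L=\Hom_{A^{\op}}(A/J,L)\cong\cH^d\cong\Hom_A\bigl(A/P_X,\Ext^d_{A^{\op}}(A/J,A)\bigr).$$
The last module is a submodule of the finitely generated right module $\Ext^d_{A^{\op}}(A/J,A)$. So Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Let $R$ be grade-symmetric and let $P\in C$. Taking $M=R$, we find that $\Ext^i_R(R/P,R)$ is torsion over $R/P$ for $i\neq j(R/P)$, and that its left and right localizations agree for all $i$. By symmetry the same holds for $\Ext_{R^{\op}}$. Hence every prime with a localizable clique is localizably correct in the sense of \cite[Definition 4.2]{V}.

Grade-symmetry was needed only for bimodule subquotients of $R$. The corollary therefore covers every localizable clique in an Auslander-Gorenstein algebra which is Cohen-Macaulay with respect to Gelfand-Kirillov dimension, because that dimension is symmetric \cite[8.3.14]{MR}.
\end{remark}

\begin{Ques}
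Does Corollary \ref{corclique} hold for every $P\in C$, with no condition on the grades?
\end{Ques}

\section{Localizing at Cliques without the Auslander Condition}

When $R_X/I_X$ is artinian, an injective endomorphism of a finitely generated $R_X/I_X$-module is bijective. It is then enough to exclude torsion, and this can be done without the Auslander condition.

\begin{lemma}\label{tame}
Let $R$ be a noetherian ring, $X$ an Ore set and $I$ an ideal. If $V$ is a module annihilated by an element of $X$, then $\Ext^i_R(R/I,V)\otimes_R R_X=0$ for all $i$.
\end{lemma}
\begin{proof}
Let $K$ be the annihilator of $V$, so that $K_X=R_X$. The bimodule $B_q=\Tor^R_q(R/I,R/K)$ is finitely generated on the right, and
$$R_X\otimes_R B_q\cong\Tor^R_q(R_X/I_X,R/K)\cong\Tor_q^{R_X}(R_X/I_X,R_X/K_X)=0.$$
Some $y\in X$ therefore annihilates a finite set of right generators of $B_q$, and so $yB_q=0$. Thus each term of the change of rings spectral sequence
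$$\Ext^p_{R/K}(B_q,V)\Rightarrow\Ext^{p+q}_R(R/I,V)$$
is an $X$-torsion right module, and so is the abutment.
\end{proof}

\begin{proposition}\label{artin}
Let $R$ be a noetherian ring, $X$ an Ore set and $I$ an ideal with $R_X/I_X$ artinian. Let $Z$ be a bounded complex of bimodules such that, for all $i$,
\begin{itemize}
\item[a.)] $\Ext^i_R(R/I,Z)$ is finitely generated on the right;
\item[b.)] for each ideal $J$ which meets $X$, the right module $\Ext^i_{R^{\op}}(R/J,Z)$ is annihilated by an element of $X$.
\end{itemize}
Then $H^i_Z=\Ext^i_R(R/I,Z)\otimes_R R_X$ is left local for all $i$.
\end{proposition}
\begin{proof}
Suppose not, and let $n$ be least such that $H^n_Z$ is not left local. This bimodule has finite length on the right, so its left $X$-torsion submodule $W$ is non-zero. As $W$ is a sub-bimodule, it is finitely generated on the right. Hence its left annihilator $J$ meets $X$.

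Apply Lemma \ref{ss} with $Y=R/J$, which is $X$-torsion. By Lemma \ref{local}a.), ${}'E_2^{p,q}=0$ for $q<n$, so $\cH^n\cong\Hom_{R^{\op}}(R/J,H^n_Z)\supseteq W\neq 0$. But b.) and Lemma \ref{tame} show that ${}''E_2^{p,q}=0$ for all $p$ and $q$, a contradiction.
\end{proof}

\begin{theorem}\label{bif}
Let $R$ be a weakly bifinite noetherian ring, $X$ an Ore set and $I$ an ideal with $R_X/I_X$ artinian. Then $\theta^i_M$ is bijective for all $i$ and all $M$ of finite flat dimension. If $R$ is Gorenstein, then $\Ext$ localizes at $(I,X)$.
\end{theorem}
\begin{proof}
By Lemma \ref{criterion}, we need only check the hypotheses of Proposition \ref{artin} for $Z=R$. The first is clear. If $J$ meets $X$, then
$$\Ext^i_{R^{\op}}(R/J,R)\otimes_R R_X\cong\Ext^i_{R^{\op}}(R/J,R_X)=0.$$
So $\Ext^i_{R^{\op}}(R/J,R)$ is $X$-torsion on the right. Being finitely generated on the left, it is annihilated on the right by a single element of $X$.
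\end{proof}

A suitable dualizing complex can replace the Gorenstein hypothesis. For the rest of this section $R$ is an algebra over a field $k$, and bimodules are $k$-central. The condition below is a consequence of the trace property of \cite[Definition 4.4]{YZ2} whenever the associated bijection on ideals is the identity.

\begin{theorem}\label{dual}
Let $R$ be a noetherian $k$-algebra with a dualizing complex $D$. Suppose that for each ideal $J$ there is an isomorphism
$$D_J:=\RHom_R(R/J,D)\cong\RHom_{R^{\op}}(R/J,D)$$
in the derived category of bimodules. Let $C$ be a localizable clique with Ore set $X$. Then $\Ext$ localizes at $(P,X)$ for every $P\in C$.
\end{theorem}
\begin{proof}
The cohomology of $D_J$ is bounded, and on both sides it is finitely generated and annihilated by $J$. Write $\DD M=\RHom_R(M,D)$. For a bounded complex $M$ with finitely generated cohomology we have $M\cong\RHom_{R^{\op}}(\DD M,D)$, and hence
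\begin{equation}\label{swap}
\RHom_R(R/J,M)\cong\RHom_{R^{\op}}(\DD M,D_J).
\end{equation}
Taking $M=R$, we see that each $\Ext^i_R(R/J,R)$ is finitely generated on the right. By symmetry, $R$ is weakly bifinite.

For $P\in C$, put $\Omega_P=D_P\otimes_R R_X$. Proposition \ref{artin}, with $Z=D$, shows that $\Omega_P$ has left local cohomology. This cohomology therefore consists of left $R_X/P_X$-modules. From \eqref{swap} we get
\begin{equation}\label{swapX}
\RHom_R(R/P,M)\otimes_R R_X\cong\RHom_{R^{\op}}(\DD M,\Omega_P).
\end{equation}
The case $M=R/P$ shows that $\Omega_P\neq 0$.

We claim that $X$ acts bijectively on the right of each $R_X\otimes_R\mathrm{H}^i(D)$. Fix $x\in X$, and let $M$ be the cone of left multiplication by $x$ on $R$. Up to a shift, $Y=\DD M$ is the cone of right multiplication by $x$ on $D$. So the claim is that $R_X\otimes_R Y$ is acyclic. By Theorem \ref{bif}, each $\Ext^i_R(R/P,R)\otimes_R R_X$ is left local. The left hand side of \eqref{swapX} therefore vanishes for this $M$, and $\RHom_{R^{\op}}(Y,\Omega_P)=0$ for every $P\in C$.

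Suppose that $R_X\otimes_R\mathrm{H}^t(Y)\neq 0$, with $t$ as large as possible. This finitely generated left $R_X$-module has a simple quotient $S$, whose annihilator is $P_X$ for some $P\in C$. Let $b$ be least with $\mathrm{H}^b(\Omega_P)\neq 0$; this module is a direct sum of copies of $S$. The cohomology of $Y$ above degree $t$ is $X$-torsion, so Lemma \ref{local}a.) gives
$$\Ext^{b-t}_{R^{\op}}(Y,\Omega_P)\cong\Hom_{R^{\op}}\bigl(\mathrm{H}^t(Y),\mathrm{H}^b(\Omega_P)\bigr)\neq 0.$$
This contradiction proves the claim.

Now let $T$ be a finitely generated $X$-torsion module. The claim and the right-handed form of Lemma \ref{local}a.) give $R_X\otimes_R\DD T\cong\RHom_R(T,R_X\otimes_R D)=0$. Thus $\DD T$ has $X$-torsion cohomology, and the right hand side of \eqref{swapX} vanishes for $M=T$. Lemma \ref{criterion}b.) finishes the proof.
\end{proof}

\begin{corollary}\label{filt}
The conclusion of Theorem \ref{dual} holds for the following $k$-algebras:
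\begin{itemize}
\item[a.)] filtered algebras whose associated graded ring is connected and noetherian and has a balanced dualizing complex, as it does when it is commutative or PI;
\item[b.)] noetherian complete semilocal algebras which are finite dimensional modulo the radical and have a balanced dualizing complex.
\end{itemize}
In particular, it holds for every factor ring of the enveloping algebra of a finite dimensional Lie algebra.
\end{corollary}
\begin{proof}
By \cite[Proposition 4.5(1),(3)]{YZ2}, the rigid dualizing complex in case a.) and the balanced one in case b.) have the trace property for ideals, with the identity as the bijection. For the existence of balanced dualizing complexes in the commutative and PI cases, see \cite[Corollary 6.9]{YZ1}.
\end{proof}

\section{Minimal Injective Resolutions}

For a prime $P$, let $E_P$ be the injective hull of a uniform right ideal of $R/P$. The \textit{Bass number} $\mu^i(P,M)$ is the multiplicity of $E_P$ in the $i^{th}$ term of the minimal injective resolution of $M$. By \cite[Lemma 2.5]{YZ2}, it is the length of $\Ext^i_R(R/P,M)\otimes_{R/P}\mathcal{Q}(R/P)$ over the Goldie quotient ring $\mathcal{Q}(R/P)$. If $P\cap X=\emptyset$, then $P_X$ is prime and $\mathcal{Q}(R/P)=\mathcal{Q}(R_X/P_X)$. This gives the following.

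\begin{corollary}\label{bass}
Let $P$ be a prime disjoint from $X$, and suppose that $\Ext$ localizes at $(P,X)$. Then $\mu^i(P,M)=\mu^i(P_X,M_X)$ for all $i$ and all modules $M$. In particular, $E_P$ does not occur in the minimal injective resolution of any $X$-torsion module.
\end{corollary}

By Corollary \ref{corbif}, this applies to every Ore set in a weakly bifinite Auslander-Gorenstein ring, and to every prime disjoint from it.

Parts a.) and b.) of the next result should be compared with \cite[Proposition 5.5 and Theorem 5.3]{V}, where $M$ has finite injective dimension. Part c.) is a form of the no-holes theorem \cite[Theorem 5.4]{V}. It assumes that the clique is classically localizable, but it needs neither generic regularity nor an uncountable supply of central units.

\begin{theorem}\label{resolution}
Let $R$ be a grade-symmetric Auslander-Gorenstein ring, let $C$ be a localizable clique with Ore set $X$, and let $d$ be the common value of $j(R/P)$ for $P\in C$. Let $M$ be a finitely generated module, and put
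$$\Sigma=\{i\mid \mu^i(P,M)\neq 0\text{ for some }P\in C\}.$$
\begin{itemize}
\item[a.)] The number $\mu^i(P,M)$ is finite for all $i$ and all $P\in C$.
\item[b.)] The set $\Sigma$ is non-empty if and only if $M_X\neq 0$. In that case its least element is $d-g$, where $g=\max\{m\mid\Ext^m_{R_X}(M_X,R_X)\neq 0\}$.
\item[c.)] If $C$ is classically localizable and $M_X$ is non-zero of finite injective dimension, then $\Sigma=\{d-g,\dots,d\}$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $A=R_X$ and $L_P=\Ext^d_A(A/P_X,A)$. By \cite[Proposition 1.10]{V}, each $L_P$ is a direct sum of copies of one simple left $A$-module, and every simple left $A$-module arises in this way. By the proof of Corollary \ref{corclique}, $L_P$ has finite length on the right, and $\Ext^q_A(A/P_X,A)=0$ for $q\neq d$.

Let $Y=\RHom_A(M_X,A)$. As $A$ is Gorenstein, $Y$ has bounded, finitely generated cohomology, and $\RHom_{A^{\op}}(Y,A)\cong M_X$. Both spectral sequences of Lemma \ref{ss}, taken over $A$, collapse and give
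$$\Ext^i_A(A/P_X,M_X)\cong\Ext^{i-d}_{A^{\op}}(Y,L_P).$$
By Corollaries \ref{corclique} and \ref{bass}, the length of this right module is $\mu^i(P,M)$. It is a subquotient of a finite direct sum of copies of $L_P$, which proves a.).

If $M_X=0$, then $\Sigma$ is empty. Otherwise $\mathrm{H}^g(Y)$ is the top cohomology of $Y$. The displayed module then vanishes for $i<d-g$, and equals $\Hom_{A^{\op}}(\mathrm{H}^g(Y),L_P)$ for $i=d-g$. The latter is non-zero for some $P$, because $\mathrm{H}^g(Y)$ has a simple quotient. This proves b.).

In c.), $M_X$ has finite projective dimension, so the displayed module is $\Tor^A_{d-i}(M_X,L_P)$. For $Q\in C$, the ring $A/Q_X$ is semisimple, so
$$\Ext^m_A(M_X,A/Q_X)\cong\Hom_{A/Q_X}\bigl(\Tor_m^A(M_X,A/Q_X),A/Q_X\bigr).$$
Thus $d-m\in\Sigma$ if and only if $\Ext^m_A(M_X,S)\neq 0$ for some simple module $S$. Suppose that $m\geq 0$ and that $\Ext^m_A(M_X,-)$ vanishes on all simple modules. It then vanishes on direct limits of modules of finite length. These include $E(S)/S$, where $E(S)$ is the injective hull of a simple module $S$. Hence $\Ext^{m+1}_A(M_X,S)=0$ for all $S$. So $\Sigma$ is an interval ending at $d$, and b.) identifies its other end.
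\end{proof}

\section{Two Examples}

The failure of localization in \cite[\S 6]{V} occurs over a triangular matrix ring of Goodearl and Schofield \cite{GS}. Here we test the two hypotheses of Theorem \ref{main} separately.

\subsection*{The Finiteness Hypothesis}

The following lemma is an instance of the familiar method of lifting Ore sets by homogenization (compare \cite{LvO}).

\begin{lemma}\label{graded}
If $A$ is a $\mathbb{Z}$-graded noetherian ring, then $1+A_{>0}$ is an Ore set.
\end{lemma}
\begin{proof}
The set is multiplicatively closed, and by symmetry it is enough to check the right Ore condition. Let $x=1+\sum_{i>0}x_i$ and $a=\sum_{i\geq l}a_i$, where subscripts denote degrees. Adjoin a central variable $s$ of degree $-1$. The elements $\tilde x=1+\sum x_is^i$ and $\tilde a=\sum a_is^{i-l}$ of $A[s]$ are homogeneous.

Multiplication by $s$ on the noetherian module $A[s]/\tilde xA[s]$ is surjective, hence bijective. Applying $(*)$ to the submodule generated by $\tilde a$, we find $b\in A[s]$ with $\tilde a(1-bs)\in\tilde xA[s]$. Passing to homogeneous components, we may assume that $b$ has degree $1$. Setting $s=1$ sends $b$ to some $b'\in A_{>0}$, and $a(1-b')\in xA$.
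\end{proof}

\begin{proposition}\label{ex1}
There are a grade-symmetric, Auslander-Gorenstein, hereditary domain $R$, a prime $P$, an Ore set $X$ with $R_X/P_X=\mathbb{C}$, and a cyclic module $M$, such that $M_X=0$ but $\Ext^1_R(R/P,M)\otimes_R R_X\neq 0$.
\end{proposition}
\begin{proof}
Let $W$ be the first Weyl algebra over $\mathbb{C}$, with generators $y,\partial$ and relation $\partial y-y\partial=1$. Put $P=Wy$ and $R=\mathbb{C}+P$. This idealizer is a hereditary noetherian domain (\cite{Rob}; see also \cite[\S 5.5]{MR}). For finitely generated $V$, the module $\Ext^1_R(V,R)$ is torsion, and the same holds on the other side. So $R$ is Auslander-Gorenstein. A non-zero finitely generated module has grade $1$ precisely when it has finite length. By Lenagan's theorem (see \cite[Chapter 8]{GW}), this condition is left-right symmetric for noetherian bimodules. Hence $R$ is grade-symmetric.

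Grade $W$ and $R$ by $\deg\partial=1$ and $\deg y=-1$, and let $X=1+R_{>0}$. This is an Ore set by Lemma \ref{graded}. It lies in $1+P$, so $R_X/P_X=\mathbb{C}$.

Since $WP=P$, left multiplication embeds $W/R$ in the graded left module $N=\Ext^1_R(R/P,R)=\Hom_R(P,R)/R$. Let $v\in N$ be the class of $\partial$, and let $u=\partial^2y\in R_1$. We have $u\partial^n\equiv-n\partial^{n+1}$ modulo $Wy$, so $u^mv\neq 0$ for all $m$. If $(1+u)w=v$ with $w\in N$, comparison of degrees shows that the component of $w$ in degree $m+1$ is $(-u)^mv$ for every $m\geq 0$. This is impossible, so $(1+u)N\neq N$.

Take $M=R/(1+u)R$. Then $M_X=0$. Since $R$ is hereditary, $\Ext^1_R(R/P,M)\cong N/(1+u)N\neq 0$, and $X$ acts as the identity on the right of this module.
\end{proof}

Thus weak bifiniteness cannot be omitted from Corollary \ref{corbif} or Theorem \ref{bif}, and Corollary \ref{corclique} does not extend to arbitrary Ore sets.

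\subsection*{The Auslander Condition}

Our second example combines the triangular shape used in \cite{GS} with a variant of Cohn's quadratic extensions \cite{C1}. We need a well known property of principal ideal rings.

\begin{lemma}\label{pir}
Let $T$ be a prime principal left and right ideal ring, and let $T\subseteq T'\subseteq\mathcal{Q}(T)$ be an intermediate ring. Then $T'$ is the left and right ring of fractions of $T$ with respect to the elements of $T$ which are invertible in $T'$.
\end{lemma}
\begin{proof}
Write $q\in T'$ as $rc^{-1}$, and let $Tr+Tc=Te$. Then $e$ is regular. Cancelling it, we may assume that $1=ur+vc$ with $u,v\in T$. Now $c^{-1}=uq+v\in T'$. The other side is symmetric.
\end{proof}

\begin{proposition}\label{ex2}
There are a noetherian ring $R$ of global dimension at most $2$, a prime $P$, an Ore set $X$ and a cyclic module $M$ with the following properties. Every $\Ext^i_R(R/P,R)$ is finitely generated on both sides, and $M_X=0$, but $\Ext^1_R(R/P,M)\otimes_R R_X\neq 0$.
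\end{proposition}
\begin{proof}
Let $F$ be the free skew field on $a,b$ over $\mathbb{Q}$. It is the universal localization of $\mathbb{Q}\langle a,b\rangle$ at the full matrices \cite{C2}. Let $\sigma$ be the automorphism with $\sigma(a)=2a$ and $\sigma(b)=-2b$. The homomorphism from the free algebra given by
$$a\mapsto\begin{pmatrix}2a&b\\0&a\end{pmatrix},\qquad b\mapsto\begin{pmatrix}-2b&0\\0&b\end{pmatrix}$$
inverts full matrices, so it extends to $F$. Its upper right entry is a map $\delta$ with $\delta(fg)=\sigma(f)\delta(g)+\delta(f)g$, $\delta(a)=b$ and $\delta(b)=0$. The map $\sigma\delta+\delta\sigma$ is a skew derivation which kills $a$ and $b$, so it is zero. It follows that $\delta^2$ is a skew derivation, and it too kills $a$ and $b$, so it is zero.

Consequently $t^2$ is normal in $F[t;\sigma,\delta]$, where $tf=\sigma(f)t+\delta(f)$. Put
$$E=F[t;\sigma,\delta]/(t^2)=F\oplus Ft=F\oplus tF.$$
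A non-zero ideal of $E$ contains $t$, and so contains the unit $ta-2at=b$. Thus $E$ is simple artinian. Let $z$ be a central variable, and set $S=F[z]$ and $T=E[z]$. These are prime principal ideal rings, and in particular they are hereditary. The maps $\sigma$ and $\delta$ extend to $\mathcal{Q}(S)$, with $\sigma(z)=z$ and $\delta(z)=0$, and $\mathcal{Q}(T)=\mathcal{Q}(S)\oplus\mathcal{Q}(S)t$.

Let $c_n=z-2^na$, so that $\sigma(c_n)=c_{n+1}$. The simple modules $V_m=S/c_mS$ and $V_n=S/c_nS$ are isomorphic only if $2^ma$ and $2^na$ are conjugate in $F$. By Lewin's theorem \cite{Lew}, $F$ embeds in the Malcev-Neumann series ring of the free group on $a,b$. The leading coefficient is a homomorphism $F^\times\to\mathbb{Q}^\times$ which sends $2^na$ to $2^n$. Hence the $V_n$ are pairwise non-isomorphic.

Let $S'\subseteq\mathcal{Q}(S)$ be the subring generated by $S$ and the $c_n^{-1}$ with $n\geq 0$. Then $\sigma(S')$ is generated by $S$ and the $c_n^{-1}$ with $n\geq 1$. The elements $q\in\mathcal{Q}(S)$ for which all composition factors of $(qS+S)/S$ lie among $V_1,V_2,\dots$ form a subring. It contains $\sigma(S')$ but not $c_0^{-1}$. So $\sigma(S')\subsetneq S'$. The formula $\delta(c_n^{-1})=-c_{n+1}^{-1}\delta(c_n)c_n^{-1}$ shows that $\delta(S')\subseteq S'$. Therefore $T'=S'\oplus S't$ is a ring between $T$ and $\mathcal{Q}(T)$, and
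\begin{equation}\label{strict}
TS'=S'\oplus tS'=S'\oplus\sigma(S')t\subsetneq T'.
\end{equation}

Now define
$$R=\begin{pmatrix}S&T\\0&T\end{pmatrix},\qquad R'=\begin{pmatrix}S'&T'\\0&T'\end{pmatrix},\qquad P=\begin{pmatrix}0&T\\0&T\end{pmatrix}.$$
The ring $R$ is noetherian, it has global dimension at most $2$ by \cite[7.5.1]{MR}, and $R/P\cong S$. Let $X$ be the set of elements of $R$ which are invertible in $R'$. By Lemma \ref{pir} for $S'$ and $T'$, and because $T'=S'+S't$, every element of $R'$ can be multiplied into $R$, on either side, by a diagonal matrix in $X$. So $X$ is an Ore set and $R_X=R'$.

Left multiplication by $e_{12}$ gives a projective resolution $0\to e_{22}R\to e_{11}R\to R/P\to 0$. It shows that $\Ext^i_R(R/P,R)=0$ for $i\neq 1$, and that
$$N=\Ext^1_R(R/P,R)\cong\begin{pmatrix}T/S\\T\end{pmatrix},$$
with $S$ acting by right multiplication. This bimodule is finitely generated on both sides. Put $H=N\otimes_R R_X=N\otimes_S S'$. Then $e_{22}H\cong TS'$. By \eqref{strict} and Lemma \ref{pir}, there is some $c\in T$, invertible in $T'$, with $c\,TS'\neq TS'$; otherwise $TS'$ would contain every left fraction $c^{-1}r$. The element $x=\operatorname{diag}(1,c)$ lies in $X$, and $xH\neq H$.

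Take $M=R/xR$. Then $M_X=0$. Since $R/P$ has projective dimension $1$, we have $\Ext^1_R(R/P,M)\otimes_R R_X\cong H/xH\neq 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{KB} K. A. Brown, \textit{Fully bounded Noetherian rings of finite injective dimension}, Quart. J. Math. Oxford 41 (1990), 1--13.

\bibitem{BL} K. A. Brown and T. Levasseur, \textit{Cohomology of bimodules over enveloping algebras}, Math. Z. 189 (1985), 393--413.

\bibitem{CWZ} D. Chan, Q.-S. Wu and J. J. Zhang, \textit{Pre-balanced dualizing complexes}, Israel J. Math. 132 (2002), 285--314.

\bibitem{C1} P. M. Cohn, \textit{Quadratic extensions of skew fields}, Proc. London Math. Soc. (3) 11 (1961), 531--556.

\bibitem{C2} P. M. Cohn, \textit{Skew Fields: Theory of General Division Rings}, Cambridge University Press, 1995.

\bibitem{GJ} K. R. Goodearl and D. A. Jordan, \textit{Localizations of injective modules}, Proc. Edinburgh Math. Soc. 28 (1985), 289--299.

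\bibitem{GJ2} K. R. Goodearl and D. A. Jordan, \textit{Localizations of essential extensions}, Proc. Edinburgh Math. Soc. 31 (1988), 243--247.

\bibitem{GS} K. R. Goodearl and A. H. Schofield, \textit{Non-Artinian essential extensions of simple modules}, Proc. Amer. Math. Soc. 97 (1986), 233--236.

\bibitem{GW} K. R. Goodearl and R. B. Warfield, Jr., \textit{An Introduction to Noncommutative Noetherian Rings}, second edition, Cambridge University Press, 2004.

\bibitem{Lew} J. Lewin, \textit{Fields of fractions for group algebras of free groups}, Trans. Amer. Math. Soc. 192 (1974), 339--346.

\bibitem{LvO} H. Li and F. Van Oystaeyen, \textit{Zariskian Filtrations}, Kluwer, 1996.

\bibitem{MR} J. C. McConnell and J. C. Robson, \textit{Noncommutative Noetherian Rings}, revised edition, American Mathematical Society, 2001.

\bibitem{Rob} J. C. Robson, \textit{Idealizers and hereditary Noetherian prime rings}, J. Algebra 22 (1972), 45--81.

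\bibitem{Sh} L. Shaul, \textit{Gorenstein symmetry can fail for noetherian rings}, arXiv:2611.32871.

\bibitem{VdB} M. Van den Bergh, \textit{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra 195 (1997), 662--679.

\bibitem{V} R. Vyas, \textit{Ore localization and minimal injective resolutions}, arXiv:1302.6101.

\bibitem{YZ1} A. Yekutieli and J. J. Zhang, \textit{Rings with Auslander dualizing complexes}, J. Algebra 213 (1999), 1--51.

\bibitem{YZ2} A. Yekutieli and J. J. Zhang, \textit{Multiplicities of indecomposable injectives}, arXiv:math/0305209.

\bibitem{YZ3} A. Yekutieli and J. J. Zhang, \textit{Dualizing complexes and perverse modules over differential algebras}, arXiv:math/0301323.

\end{thebibliography}

\end{document}
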